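\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\hyp}[3]{{}_3F_2\!\left(\begin{matrix}#1\\#2\end{matrix}\,;\,#3\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{The maximal rank property fails for powers of linear forms in $\KK[x,y,z]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Schenck and Seceleanu proved that a general linear form has maximal rank on every Artinian quotient of $\KK[x,y,z]$ by powers of linear forms, and asked if the same is true for a general form of any degree. We show that the answer is no in every degree $d\ge 7$. The counterexamples are explicit, and come from an identity for powers of a ternary quadric.
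\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}
Let $S=\KK[x,y,z]$, with $\KK$ algebraically closed of characteristic zero, and let $A=S/I$ be a graded Artinian quotient.

\begin{defn}
$A$ has the {\em Maximal Rank Property} (MRP) {\em in degree $d$} if, for a general $F\in S_d$ and all $i$, the map
\[
A_i\stackrel{\cdot F}{\longrightarrow}A_{i+d}
\]
is injective or surjective.
\end{defn}

The case $d=1$ is the Weak Lefschetz Property (WLP). The Strong Lefschetz Property (SLP) requires, for every $d$, that the $d$-th power of a linear form have maximal rank, so it implies MRP in all degrees. In \cite{SS}, Schenck and Seceleanu show that $A$ has WLP whenever $I$ is generated by powers of arbitrary linear forms. They note that SLP already fails for four general cubes, but that a general cubic has maximal rank in that example. Their paper ends with the question of whether these algebras have MRP in every degree.

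Later work has centered on powers $\ell^d$ of a general linear form. If $I$ is generated by powers of general linear forms, then $\ell^2$ has maximal rank; see Migliore--Mir\'o-Roig \cite{MM}, Migliore--Nagel \cite{MN} and Almeida--Andrade \cite{AA}. For special linear forms it need not. Di Gennaro--Ilardi--Vall\`es \cite{DIV} and Cook--Harbourne--Migliore--Nagel \cite{CHMN} relate this failure to line arrangements and unexpected curves. These results leave the question of \cite{SS} open, because a kernel for $\ell^d$ may disappear when $\ell^d$ is deformed to a general form.

We produce a kernel which does not depend on the form. Let $Q$ be a nondegenerate quadric, and suppose $Q^s$ is a sum of $N$ powers of linear forms $L_k$. Differentiating $d$ times shows that $Q^{s-d}S_d$ lies in the ideal generated by the $L_k^{2s-d}$. So MRP fails as soon as
\begin{equation}\label{count}
N\le \dim S_{2s-d}-\dim S_{2s-2d}.
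\end{equation}
The difficulty is to make $N$ this small. The right side is at most $(s+1)(2s+1)/3$, which is the number of summands that a parameter count predicts for a general form of degree $2s$. The decompositions given by Gauss product rules on the sphere have about $s^2$ summands. The shortest decompositions for $s=2,3,4$ have $6$, $11$ and $16$ summands (Reznick \cite{R}, Flavi \cite{F}), and all three are too long.

We use decompositions invariant under a rotation of order $s$. Imposing symmetry to reduce the number of equations is an idea of Sobolev \cite{So}. For this particular order the remaining equations become linear, and are solved by a hypergeometric polynomial. Our main result is
\vskip .05in
\noindent{\bf Theorem} {\em For every $d\ge 7$ there is an Artinian quotient $A$ of $\KK[x,y,z]$ by powers of linear forms which fails MRP in degree $d$. More precisely, for some $i$ we have $\dim A_i\le\dim A_{i+d}$, while a nonzero element of $A_i$ is killed by every form of degree $d$. If $d\ne 9,10$, the generators may be chosen to have the same degree.}
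\vskip .05in
The first example is generated by $91$ fifteenth powers. We also show that the common kernel can be a fixed positive fraction of an arbitrarily large $A_i$. We work over $\C$. All the linear forms we construct have algebraic coefficients, so the results hold over $\KK$.

\section{A quadrature rule}\label{sec:two}
Write $(a)_u=a(a+1)\cdots(a+u-1)$, and use the usual notation for hypergeometric series. Fix an even integer $h\ge0$ and an integer $c\ge1$, and put
\[
n=h+c+2,\qquad r=2h+c+3,\qquad s=3h+2c+3.
\]
Thus $s$ is odd, $r=n+h+1$ and $s=r+h+c$. Let
\[
\Pi(t)=\hyp{-r,\ n-\frac12,\ s+n+1}{c+1,\ s+1}{t},\qquad
m_u=\int_0^1(1-\xi^2)^u\,d\xi=\frac{(1)_u}{(3/2)_u}.
\]
The polynomial $\Pi$ has degree $r$. This section is devoted to the following statement.

\begin{prop}\label{quad}
$\Pi$ has $r$ distinct roots $t_1,\ldots,t_r$ in $(0,1)$. There are numbers $\gamma_k>0$ and a polynomial $R$ of degree at most $h$ such that
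\begin{enumerate}
\item[(a)] $\sum_k\gamma_kt_k^u=m_u$ for $c\le u\le s$,
\item[(b)] $\gamma_k^2\,\Pi'(t_k)^2\,t_k^s(1-t_k)=R(t_k)$ for $1\le k\le r$.
\end{enumerate}
\end{prop}

We need two classical formulas, for which see \cite[\S10.1 and \S4.3]{B}. The first is Clausen's formula for Gegenbauer polynomials:
\begin{equation}\label{clausen}
{}_2F_1\!\left(\begin{matrix}-\nu,\ \nu+2\alpha\\ \alpha+\frac12\end{matrix}\,;\,\frac{1-\xi}{2}\right)^{\!2}
=\hyp{-\nu,\ \nu+2\alpha,\ \alpha}{2\alpha,\ \alpha+\frac12}{1-\xi^2}.
\end{equation}
The second is Dougall's sum:
\begin{equation}\label{dougall}
\sum_{v=0}^u\frac{(a+2v)\,(a)_v(b)_v(b')_v(-u)_v}{a\,v!\,(1+a-b)_v(1+a-b')_v(1+a+u)_v}
=\frac{(1+a)_u(1+a-b-b')_u}{(1+a-b)_u(1+a-b')_u}.
\end{equation}
Together they give an expansion in squares. Expansions of this kind are due to Askey and Gasper (see \cite{G}); we include a proof of the one we use.

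\begin{lem}\label{squares}
Let $\nu\ge0$ be an integer, $\alpha>\frac12$ and $\sigma=\alpha+\frac12$. Let $p,q>0$ satisfy $p+q=3\alpha+\frac12$, and let $C(\xi)$ be the Gegenbauer polynomial of degree $\nu$ and parameter $\alpha$. There are constants $\kappa_v>0$ such that, for $t=1-\xi^2$,
\[
\hyp{-\nu,\ \nu+2\alpha,\ \alpha}{p,\ q}{t}=\sum_{v=0}^{\nu}\kappa_v\,(p-\sigma)_v(q-\sigma)_v\,t^v\,C^{(v)}(\xi)^2 .
\]
\end{lem}
\begin{proof}
The derivative $C^{(v)}$ is a nonzero multiple of the polynomial $C_v$ which is squared in \eqref{clausen} when $(\nu,\alpha)$ is replaced by $(\nu-v,\alpha+v)$. Put $a=2\alpha-1$ and
\[
\kappa_v'=\frac{(-1)^v(-\nu)_v(\nu+2\alpha)_v(\alpha)_v}{(2\alpha)_{2v}(\sigma)_v}\cdot\frac{(a+2v)(a)_v}{a\,v!\,(p)_v(q)_v}>0 .
\]
By \eqref{clausen}, the coefficient of $t^u$ in $\sum_v\kappa_v'(p-\sigma)_v(q-\sigma)_vt^vC_v^2$ is
\[
\frac{(-\nu)_u(\nu+2\alpha)_u(\alpha)_u}{u!\,(2\alpha)_u(\sigma)_u}
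\sum_{v=0}^u\frac{(a+2v)(a)_v(p-\sigma)_v(q-\sigma)_v(-u)_v}{a\,v!\,(q)_v(p)_v(2\alpha+u)_v}.
\]
By \eqref{dougall}, the inner sum is $(2\alpha)_u(\sigma)_u/((p)_u(q)_u)$.
\end{proof}

To locate the roots of $\Pi$, we place it in a family. Let $\beta=n-\frac12$. For $1\le e\le h+2$ put $a_e=n-1-e$, $b_e=2\beta+e$, and
\[
\Pi_e=\hyp{-r,\ r+2\beta,\ \beta}{a_e+1,\ b_e}{t},\qquad
W_e=\hyp{e-r,\ r+2\beta+e,\ \beta+e}{b_e,\ b_e-a_e}{t}.
\]
Then $\Pi=\Pi_{h+1}$ and $a_{h+1}=c$. The polynomial $W=W_{h+1}$ has degree $n$. Lemma~\ref{squares} applies to $W_e$ with $\nu=r-e$ and $\alpha=\beta+e$. Here $p-\sigma=n-1$ and $q-\sigma=e$ are positive, so every term of the expansion is nonnegative on $(0,1]$, and the last one is positive. Hence
\begin{equation}\label{pos}
W_e(t)>0\quad\text{for }0<t\le1 .
\end{equation}

\begin{lem}\label{roots}
$\Pi$ has $r$ distinct roots in $(0,1)$, and at each of them
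\begin{equation}\label{nores}
\frac{\Pi''}{\Pi'}=\frac{W'}{W}-\frac{c+1}{t}+\frac1{2(1-t)} .
\end{equation}
\end{lem}
\begin{proof}
We first relate $\Pi_e$ to $\Pi_{e+1}$. Fix $1\le e\le h+1$, and write $a=a_e>0$, $b=b_e$ and $\theta=t\frac{d}{dt}$. Let
\[
T=\hyp{-r,\ r+2\beta,\ \beta}{a+1,\ b+1}{t},\qquad
\begin{aligned}
U&=(\theta+b)T=b\,\Pi_e,\\
V&=(\theta+a)T=a\,\Pi_{e+1},\\
G&=(\theta+a)(\theta+b)T.
\end{aligned}
\]
The hypergeometric equation for $T$ is $\theta G=tP(\theta)T$, where $P(X)=(X-r)(X+r+2\beta)(X+\beta)$. Since $a+b=3\beta-\frac12$,
\begin{equation}\label{pf}
\frac{P(X)}{(X+a)(X+b)}=X+\frac12+\frac{\lambda}{X+a}+\frac{\mu}{X+b},
\end{equation}
with
\[
\lambda=-\frac{(a+r)(r+2\beta-a)(\beta-a)}{b-a}<0,\qquad
\mu=-\frac{(b+r)(r-e)(\beta+e)}{b-a}.
\]
Therefore
\begin{equation}\label{system}
\theta U=G-aU,\qquad \theta V=G-bV,\qquad (1-t)\theta G=t\left(\tfrac12G+\lambda U+\mu V\right).
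\end{equation}
Now define polynomials
\[
w=t^b\,\hyp{e+1-r,\ b+r+1,\ \beta+e+1}{b+1,\ b+1-a}{t},
\]
\[
w_1=\frac{-\lambda}{b+1-a}\,t^{b+1}W_{e+1},\qquad w_2=-b\,t^bW_e .
\]
We claim that
\begin{equation}\label{adjoint}
\begin{gathered}
(\theta-a)w_1=-\lambda tw,\qquad(\theta-b)w_2=-\mu tw,\\
w_1+w_2+(1-t)\theta w-\tfrac12tw=0 .
\end{gathered}
\end{equation}
The first two identities hold term by term. In the third, the coefficient of $t^b$ is $-b+b=0$. If $\omega_v$ is the coefficient of $t^v$ in $w$, then for $v\ge b$ the coefficient of $t^{v+1}$ is
\[
(v+1)\omega_{v+1}-\Big(v+\frac12+\frac{\lambda}{v+1-a}+\frac{\mu}{v+1-b}\Big)\omega_v .
\]
By \eqref{pf} with $X=-v-1$, the factor in parentheses equals
\[
\frac{(v+1+r)(v+1-r-2\beta)(v+1-\beta)}{(v+1-a)(v+1-b)},
\]
so this coefficient vanishes by the definition of $w$. This proves \eqref{adjoint}.

By \eqref{system} and \eqref{adjoint}, $\theta$ kills the polynomial $w_1U+w_2V+(1-t)wG$. This polynomial vanishes at $t=0$, so
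\begin{equation}\label{key}
w_1U+w_2V+(1-t)wG=0 .
\end{equation}
By \eqref{pos}, $w_1>0>w_2$ on $(0,1]$. Hence $U$ and $V$ have the same sign at $t=1$ and at every root of $G$ in $(0,1)$.

We now show by induction on $e$ that $\Pi_e$ has $r$ distinct roots in $(0,1)$. For $e=1$, Lemma~\ref{squares} applies with $p-\sigma=-1$ and $q-\sigma>0$, and gives
\[
\Pi_1(1-\xi^2)=\kappa\,C(\xi)^2-\kappa'(1-\xi^2)C'(\xi)^2,\qquad\kappa,\kappa'>0.
\]
Here $C$ is a Gegenbauer polynomial, with $r$ simple zeros in $(-1,1)$. The right side is negative at these zeros, and positive at $\pm1$ and at the zeros of $C'$. So it is an even polynomial with $2r$ simple zeros in $(-1,1)$, which settles the case $e=1$.

Suppose that $U$ has $r$ distinct roots in $(0,1)$. Since $G=t^{1-a}(t^aU)'$ and $a>0$, Rolle's theorem gives roots $g_1<\cdots<g_r$ of $G$, one between $0$ and the first root of $U$ and one between each pair of consecutive roots. Then $U$ alternates in sign along $g_1,\ldots,g_r,1$. So does $V$, and this completes the induction.

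Finally, take $e=h+1$ and evaluate at a root of $U$. There $G=tU'\ne0$ and $\theta G=t^2U''+(c+1)tU'$. Moreover, \eqref{key} and the second identity of \eqref{adjoint} give $\mu tV=(1-t)G\cdot tW'/W$. Substituting in the last equation of \eqref{system} yields \eqref{nores}.
\end{proof}

For part (b) we use Laurent series in $t^{-1}$. Let $M=\sum_{u\ge0}m_ut^{-u-1}$. For a polynomial $\phi$, let $E_\phi$ be the part of $\phi M$ involving negative powers of $t$, and define the linear functional
\[
B_v(\phi)=\text{the coefficient of }t^{-1}\text{ in }t^v(1-t)(\phi M^2-2E_\phi M).
\]

\begin{lem}\label{cauchy}
$B_v(t^u)=(2u+1)\,m_um_v/(u+v+1)$ for all $u,v\ge0$. In particular, $B_v(t^c\Pi)=0$ for $s-c\le v\le s-c+n-1$.
\end{lem}
\begin{proof}
Let $q=u+v$. Put $\epsilon_i=1$ for $i<u$ and $\epsilon_i=-1$ for $i\ge u$. Expanding the definition,
\[
B_v(t^u)=m_q+\sum_{i=0}^{q-1}\epsilon_i\,m_i(m_{q-1-i}-m_{q-i}).
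\]
Let $H_i=(2i+1)m_im_{q-i}/(2q+2)$. The recurrence $(2i+3)m_{i+1}=(2i+2)m_i$ gives $m_i(m_{q-1-i}-m_{q-i})=H_{i+1}-H_i$. Also $H_0+H_q=m_q$. Thus $B_v(t^u)=2H_u$, which is the first claim.

It follows that, for $1\le l\le n$, the number $B_{s-c+l-1}(t^c\Pi)$ is a multiple of
\[
\sum_{u=0}^r(-1)^u\binom ru\cdot\frac{(n-\frac12)_u}{(c+\frac12)_u}\cdot\frac{(s+n+1)_u}{(s+1)_u\,(u+s+l)} .
\]
The two fractions are polynomials in $u$, of degrees $h+1$ and $n-1$. The sum is therefore an $r$-th difference of a polynomial of degree $r-1$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quad}]
The roots $t_k$ are provided by Lemma~\ref{roots}. Put
\[
\gamma_k=\frac{\kappa\,W(t_k)}{t_k^{c+1}(1-t_k)\Pi'(t_k)^2},
\]
where $\kappa>0$ is chosen so that $\sum\gamma_kt_k^c=m_c$. By \eqref{pos}, $\gamma_k>0$.

Let $\rho=\kappa W/(t^{c+1}\sqrt{1-t})$, defined near each $t_k$. Equation~\eqref{nores} says that $\rho/\Pi^2$ has residue zero at $t_k$. So if $\psi=t^{u+1}\sqrt{1-t}$, the residue of $\rho\psi/\Pi^2=\kappa\,t^{u-c}W/\Pi^2$ at $t_k$ is
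\[
\frac{\rho(t_k)\psi'(t_k)}{\Pi'(t_k)^2}=\gamma_k\Big((u+1)t_k^u-(u+\tfrac32)t_k^{u+1}\Big).
\]
For $c\le u\le s-1$ this rational function has no other poles, and its degree is at most $s-1-c+n-2r=-2$. Hence its residues add up to zero. Thus the sums $\sum\gamma_kt_k^u$ satisfy the same recurrence as the $m_u$, which proves (a).

Now let $\phi=t^c\Pi$ and $E=E_\phi$, and let $Y=\phi M-E$, a polynomial. By (a),
\[
t^cM=(\text{a polynomial})+\sum_k\frac{\gamma_kt_k^c}{t-t_k}+O(t^{c-s-2}).
\]
Multiplying by $\Pi$ shows that $E=O(t^{-h-2})$ and $Y(t_k)=\gamma_kt_k^c\,\Pi'(t_k)$. Let $R$ be the remainder of $t^{s-2c}(1-t)Y^2$ on division by $\Pi$. Then $R$ has the values required in (b), and it remains to bound its degree. The series $R/\Pi$ consists of the negative powers of $t$ in
\[
\frac{t^{s-2c}(1-t)Y^2}{\Pi}=t^{s-c}(1-t)(\phi M^2-2EM)+\frac{t^{s-2c}(1-t)E^2}{\Pi}.
\]
By Lemma~\ref{cauchy}, the first summand has no terms in $t^{-1},\ldots,t^{-n}$. Since $s-2c=3h+3$, the second is $O(t^{h-r})=O(t^{-n-1})$. Hence $\deg R\le r-n-1=h$.
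\end{proof}

\section{Proof of the theorem}\label{sec:three}
We keep the notation of Proposition~\ref{quad}, and set $Q=z^2+4xy$. Since $h$ is even, we may factor $R=fg$ over $\C$ with $\deg f,\deg g\le h/2$. By (b), neither factor vanishes at any $t_k$. Choose $p_k\in\C$ so that the first equation below holds, and let $q_k=t_k/p_k$. The second equation then follows from (b):
\begin{equation}\label{phases}
\gamma_k\sqrt{1-t_k}\;p_k^s=\frac{f(t_k)}{\Pi'(t_k)},\qquad
\gamma_k\sqrt{1-t_k}\;q_k^s=\frac{g(t_k)}{\Pi'(t_k)}.
\end{equation}
For $1\le k\le r$ and $\zeta^s=1$, define
\[
L_{k,\zeta}=\zeta p_k\,x+\zeta^{-1}q_k\,y+\sqrt{1-t_k}\;z .
\]

\begin{prop}\label{identity}
There are constants $\kappa_1,\kappa_2$ and a form $K\in S_{2c-2}$ such that
\[
Q^s=\frac{2s+1}{s}\sum_{k=1}^r\sum_{\zeta^s=1}\gamma_kL_{k,\zeta}^{2s}+\kappa_1x^{2s}+\kappa_2y^{2s}+z^{2s-2c+2}K .
\]
\end{prop}
\begin{proof}
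Let $\Phi=\frac1s\sum_{k,\zeta}\gamma_kL_{k,\zeta}^{2s}$. Averaging over $\zeta$ kills every monomial whose exponents in $x$ and $y$ are not congruent mod $s$. Apart from $x^{2s}$ and $y^{2s}$, there remain three types.

The coefficient of $x^{s+v}y^vz^{s-2v}$ in $\Phi$, for $0\le v\le(s-1)/2$, is by \eqref{phases} a multiple of
\[
\sum_{k=1}^r\frac{f(t_k)\,t_k^v(1-t_k)^{(s-1)/2-v}}{\Pi'(t_k)} .
\]
The numerator is a polynomial in $t_k$ of degree at most $h/2+(s-1)/2=r-2$, so the sum vanishes by Lagrange interpolation. The same argument with $g$ disposes of $x^vy^{s+v}z^{s-2v}$.

For $c\le v\le s$, the polynomial $t^v(1-t)^{s-v}$ is a combination of $t^c,\ldots,t^s$. So by (a), the coefficient of $(xy)^vz^{2s-2v}$ in $\Phi$ is
\[
\frac{(2s)!}{v!\,v!\,(2s-2v)!}\int_0^1(1-\xi^2)^v\xi^{2s-2v}\,d\xi=\frac{4^v}{2s+1}\binom sv .
\]
Thus $Q^s-(2s+1)\Phi$ involves only $x^{2s}$, $y^{2s}$, and the monomials $(xy)^vz^{2s-2v}$ with $v<c$.
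\end{proof}

The next lemma is the statement that the catalecticants of $Q^s$ have full rank, which goes back to Reznick \cite{R}.

\begin{lem}\label{derivs}
For $0\le d\le s$, the span of the partial derivatives of $Q^s$ of order $d$ contains $Q^{s-d}S_d$.
\end{lem}
\begin{proof}
Change coordinates so that $Q=x_1^2+x_2^2+x_3^2$, and use induction on $d$. If $d<s$ and $H\in S_{d+1}$, then
\[
\sum_{l=1}^3\partial_l\big(Q^{s-d}\,\partial_lH\big)=Q^{s-d-1}\big(2(s-d)(d+1)H+Q\Delta H\big).
\]
Multiplication by $Q$ is adjoint to the Laplacian $\Delta$ for the apolarity inner product on real forms. So $H\mapsto2(s-d)(d+1)H+Q\Delta H$ is positive definite, and hence maps onto $S_{d+1}$.
\end{proof}

\begin{prop}\label{ideal}
Let $1\le d<s$ and $j=2s-d$, and let $A=S/I$, where
\[
I=\langle\,x^j,\ y^j,\ z^{j-2c+2},\ L_{k,\zeta}^j\ :\ 1\le k\le r,\ \zeta^s=1\,\rangle .
\]
Then $Q^{s-d}\notin I$, $Q^{s-d}S_d\subseteq I$, and $\dim I_j\le rs+2c^2-c+2$. If
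\begin{equation}\label{ineq}
(6d-4s-3)^2\le8sc-48c^2+24c-39,
\end{equation}
then $\dim A_{j-d}\le\dim A_j$.
\end{prop}
\begin{proof}
Note that $j>s>2c$. In degrees below $j$ every element of $I$ is divisible by $z$, so $Q^{s-d}\notin I$. Every derivative of order $d$ of the right side of Proposition~\ref{identity} lies in $I$, so $Q^{s-d}S_d\subseteq I$ by Lemma~\ref{derivs}. The space $I_j$ is spanned by $rs+2$ powers together with $z^{j-2c+2}S_{2c-2}$, which gives the bound on its dimension.

Since $\dim S_j-\dim S_{j-d}=d(4s-3d+3)/2$, we have $\dim A_j\ge\dim S_{j-d}\ge\dim A_{j-d}$ provided that
\[
d(4s-3d+3)\ge2(rs+2c^2-c+2).
\]
Substituting $3r=2s+3-c$ and completing the square turns this into \eqref{ineq}.
\end{proof}

\begin{thm}\label{mainT}
For every $d\ge7$, one of the algebras $A$ of Proposition~\ref{ideal} has $\dim A_{j-d}\le\dim A_j$, and no $F\in S_d$ induces a map $A_{j-d}\to A_j$ of maximal rank. If $d\ne9,10$, we may take $c=1$, so that $I$ is generated in a single degree.
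\end{thm}
\begin{proof}
The ring $A$ is Artinian, since $I$ contains powers of $x$, $y$ and $z$. If \eqref{ineq} holds, then every $F\in S_d$ kills the nonzero element $Q^{s-d}\in A_{j-d}$, so its rank is less than $\dim A_{j-d}\le\dim A_j$. It remains to choose $h$ and $c$.

Take $c=1$ and $h=2u$. Then $s=6u+5$, and \eqref{ineq} reads
\[
(6d-24u-23)^2\le48u-23 .
\]
This holds for $d=7,8$ when $u=1$, and for $d=11,12,13$ when $u=2$. When $u\ge3$ it holds for $4u+2\le d\le4u+5$, which accounts for all $d\ge14$. For $d=9,10$ take $c=h=2$. Then $s=13$, and \eqref{ineq} reads $(6d-55)^2\le25$. In each case $d<s$.
\end{proof}

This proves the theorem stated in the introduction. We spell out the first case.

\begin{exm}\label{small}
Let $h=2$ and $c=1$, so that $s=11$, $r=8$ and
\[
\Pi(t)=\hyp{-8,\ \frac92,\ 17}{2,\ 12}{t}.
\]
Let $I$ be generated by the fifteenth powers of $x$, $y$, $z$ and the $88$ forms $L_{k,\zeta}$. Then $\dim A_8=45$ and $\dim A_{15}\ge136-91=45$, but every form of degree seven kills $(z^2+4xy)^4\in A_8$. With fourteenth powers instead, $\dim A_6=28$ and $\dim A_{14}\ge29$, and every form of degree eight kills $(z^2+4xy)^3$.
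\end{exm}

\noindent The failure is not limited to a kernel of small dimension:

\begin{exm}\label{large}
For $u\ge1$ let $h=20u$ and $c=6u$, so that $s=72u+3$ and $r=46u+3$. Apply Proposition~\ref{ideal} with $d=48u+2$ and $j=96u+4$, and let $i=49u+2$. Every generator of $I$ has degree at least $84u+6$, so $A_i=S_i$. We have
\[
\dim A_j\ \ge\ 1224u^2+180u+4\ \ge\ \binom{49u+4}{2}=\dim A_i .
\]
However, the subspace $Q^{24u+1}S_u\subseteq A_i$ is killed by every form of degree $j-i=47u+2$. Its dimension is $\binom{u+2}{2}>49^{-2}\dim A_i$. So the rank of a general form can fall short of the maximum by a fixed positive fraction, with $\dim A_i$ as large as we please.
\end{exm}

\vskip .05in
\noindent{\bf Concluding Remarks} MRP holds in degree $1$ by \cite{SS}, and can fail in each degree $d\ge7$ by Theorem~\ref{mainT}. We have not decided the degrees $2\le d\le6$. By \eqref{count}, a positive answer in one of these degrees would give lower bounds for the Waring rank of small powers of $Q$. For instance, a positive answer for $d=4$ would show that the decomposition of $Q^5$ into $23$ powers, which is the case $h=0$, $c=1$ of Proposition~\ref{identity}, is as short as possible. Our linear forms are also far from general, since they are permuted by a cyclic group of order $s$. Does MRP hold in every degree for ideals generated by powers of {\em general} linear forms?

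\end{document}
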